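\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=3.4cm]{geometry}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\e{\mathrm{e}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{problema}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A walk around the origin]{A walk around the origin: Monodromy and the Minkowski content of lattice self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
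Lapidus conjectured that a self-similar set in $\R^d$ of dimension strictly between $d-1$ and $d$ is Minkowski measurable precisely when it is non-lattice. We consider sets with an arbitrary, not necessarily convex, polyhedral generator. For these we prove the conjecture when $d\leq 3$, and for each larger $d$ we prove it unless the dimension of the set is one of finitely many rational numbers. In the same cases, the parallel volume of a lattice set oscillates with infinitely many frequencies. The proofs continue the parallel volume analytically to complex radii.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measuring a set by the volume of its neighbourhoods goes back to Steiner and Minkowski. For fractals the resulting quantity, the Minkowski content, entered spectral geometry through the modified Weyl--Berry conjecture: Lapidus--Pomerance \cite{LP} showed that it governs the second term in the Weyl law of a fractal string. The content need not exist, and for self-similar sets its existence is expected to depend only on the arithmetic of the contraction ratios. More precisely, Lapidus \cite[Conjecture 3]{Lap} conjectured in 1993 that a self-similar set in $\R^d$ satisfying the open set condition, of dimension $D\in(d-1,d)$, is Minkowski measurable if and only if it is non-lattice.

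Gatzouras \cite{Gat} proved that non-lattice sets are Minkowski measurable. On the real line the converse is also known, by the work in \cite{Fal,LvF} and its completion by Kombrink--Winter \cite{KW}. In higher dimensions, renewal theory attaches a periodic function to a lattice set, and the difficulty is to show that this function is not constant. It is a sum over all scales of the parallel volume inside one fixed region, the generator, and different scales could cancel each other's oscillations.

Such cancellation has been excluded when the parallel volume inside the generator is a polynomial \cite{DKORU,Kom,LPW}, and by Kombrink--Pearse--Winter \cite{KPW} when it is a piecewise polynomial. The latter is the \emph{pluriphase} condition, whose removal is raised as a problem in \cite{KPW}. Beyond it, Freiberg--Lippold \cite{FL1,FL2} recently treated specific families of planar Cantor sets. Holes that are convex polytopes are pluriphase \cite{KR}. A single reentrant corner can destroy the property: an L-shaped hole in the plane already produces an arccosine. In space, spheres and cylinders meet along quartic curves, and there is no usable closed formula.

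In this paper we treat arbitrary polyhedral generators, without computing their parallel volume. If a lattice set were Minkowski measurable, a finite combination of such volumes would equal $t^{d-D}$ up to a polynomial, where $t$ is the radius. We let $t$ become complex and carry this identity to $t=0$. There it has to survive two tests, one on monodromy and one on growth.

\subsection{Setup and background}

Let $S_1,\dots,S_N$, $N\geq 2$, be similarities of $\R^d$ with ratios $r_i\in(0,1)$, and let $F=\bigcup_i S_iF$ be their attractor. We always assume the open set condition: there is a non-empty open set $O$, called \emph{feasible}, such that the sets $S_iO$ are disjoint subsets of $O$. The dimension $D$ of $F$ is then given by $\sum_i r_i^D=1$. We assume $D<d$ and write
\[\alpha:=d-D.\]
The system is \emph{lattice} with base $r\in(0,1)$ if the numbers $\log r_i$ generate the group $\Z\log r$. It is \emph{non-lattice} if there is no such $r$. For a compact set $K$ we put $K_t:=\{x:\dist(x,K)\leq t\}$. The set $F$ is \emph{Minkowski measurable} if $t^{-\alpha}\vol(F_t)$ has a limit in $(0,\infty)$ as $t\to0^+$.

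A feasible set $O$ is \emph{strong} if it meets $F$. It satisfies the \emph{projection condition} if each $S_iO$ lies in the closure of the set of points whose nearest point in $F$ is unique and belongs to $S_iF$. A feasible set with both properties always exists, see \cite{KPW}. Its \emph{generator} is
\[\Gamma:=O\setminus\bigcup_{i=1}^N S_iO .\]
We call a subset of $\R^d$ \emph{polyhedral} if it is bounded and is a finite Boolean combination of half-spaces. It need not be convex, connected, open or closed.

\begin{definition}\label{def:poly}
The set $F$ has a \emph{polyhedral generator} if there are a strong feasible set $O$ satisfying the projection condition and a non-empty compact polyhedral set $P$, such that $\Gamma$ is polyhedral and $\dist(x,F)=\dist(x,P)$ for all $x\in\Gamma$.
\end{definition}

For non-integer $D$, this holds whenever $F$ contains the boundary of some polyhedral feasible set, see Lemma \ref{lem:compatible}. The pieces may be placed and rotated in any way inside that set.

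\subsection{Main results}

Our first result settles the conjecture for this class in the plane and in space.

\begin{thma}\label{thmA}
Let $d\in\{2,3\}$. Assume that $F\subset\R^d$ has a polyhedral generator and that $d-1<D<d$. Then $F$ is Minkowski measurable if and only if the system is non-lattice.
\end{thma}

In arbitrary ambient dimension there is an arithmetic obstruction to measurability. We write $\varphi$ for Euler's totient function.

\begin{thma}\label{thmB}
Assume that $F\subset\R^d$ has a polyhedral generator and that the system is lattice. If $F$ is Minkowski measurable, then $D$ is rational and its reduced denominator $q$ satisfies $\varphi(q)<9^d$. Thus, for polyhedral generators, Lapidus' conjecture holds for all irrational $D$, and for each $d$ it holds for all but finitely many $D$.
\end{thma}

In the lattice case, $t^{-\alpha}\vol(F_t)$ is asymptotic to a positive multiple of
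\begin{equation}\label{eq:p}
p(t):=t^{-\alpha}\sum_{k\in\Z}r^{-k\alpha}\,v(r^kt),\qquad\text{where}\quad v(t):=\vol(F_t\cap\Gamma),
\end{equation}
see Theorem \ref{thm:KPW}. This function satisfies $p(rt)=p(t)$. We can say more than that it is non-constant.

\begin{thma}\label{thmC}
Assume that $F\subset\R^d$ has a polyhedral generator and that the system is lattice. Assume also one of the following:
\begin{enumerate}
\item $d\in\{2,3\}$ and $d-1<D<d$;
\item $D$ is not a rational number whose reduced denominator $q$ satisfies $\varphi(q)<9^d$.
\end{enumerate}
Then there is no open interval on which $p$ agrees with a finite sum $\sum_j c_jt^{2\pi ij/\log r}$. In particular, infinitely many Fourier coefficients of $p$ are non-zero.
\end{thma}

All three theorems are deduced in Section \ref{sec:osc} from two facts about polyhedral sets. The first, Theorem \ref{thm:M}, says that the monodromy of the parallel volume around $t=0$ has only roots of unity of bounded degree as eigenvalues. The second, Theorem \ref{thm:L}, says that for $d\leq3$ every branch of the parallel surface area grows at most logarithmically at $t=0$.

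\begin{example}
Let $m\geq3$ and $d\geq 2$. Divide the unit cube of $\R^d$ into $m^d$ equal subcubes, keep $N<m^d$ of them including all those touching the boundary, and iterate. The resulting sponge contains the boundary of the cube, and $D=\log N/\log m\in(d-1,d)$. By Theorem \ref{thmA} it is never Minkowski measurable if $d\leq3$. By Theorem \ref{thmB} it is not Minkowski measurable for any $d$ if $N$ and $m$ are multiplicatively independent. Rational dimensions do occur. For $d=3$ and $m=36$, keeping the $7352$ boundary cubes and any $424$ others gives $D=5/2$.
\end{example}

\begin{remark}
The idea of excluding a formula for a volume by its monodromy comes from the work of Arnold and Vassiliev on Newton's lemma about ovals \cite{AV,Vas}. It is also well known that volumes in semialgebraic families are periods, see for instance \cite{LMS}. The reduction to the function $p$ is due to Kombrink--Pearse--Winter \cite{KPW}. Our contribution is the use of periods for the lattice problem, the uniform bound in Theorem \ref{thm:M}, and the growth estimate in Theorem \ref{thm:L}.
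\end{remark}

We do not settle the conjecture in full. Our hypothesis concerns holes with flat walls, and we make no claim about sets such as the Koch curve or the Menger sponge. For $d\geq4$, the finitely many dimensions left by Theorem \ref{thmB} are not decided here.

\begin{problema}
Determine the ambient dimensions $d$ for which Theorem \ref{thmA} remains true.
\end{problema}

\section{Preliminaries}

We recall the renewal formula for lattice sets in Subsection \ref{subsec:renewal}. Subsection \ref{subsec:poly} contains the elementary geometry of polyhedral parallel sets. In Subsection \ref{subsec:types} we name the two properties of multivalued functions that we will establish.

\subsection{The periodic function}\label{subsec:renewal}

\begin{thm}[{\cite[Theorem 3.1 and Corollary 3.2]{KPW}}]\label{thm:KPW}
Let the system be lattice with base $r$, let $D<d$, and let $O$ be a strong feasible set satisfying the projection condition. Then the series \eqref{eq:p} converges to a positive function, and
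\[t^{-\alpha}\vol(F_t)\sim\frac{\log r}{\sum_i r_i^D\log r_i}\,p(t)\qquad\text{as }t\to0^+.\]
In particular, $F$ is Minkowski measurable if and only if $p$ is constant.
\end{thm}

\begin{lemma}\label{lem:compatible}
Assume that $D\notin\Z$ and that $O$ is a polyhedral feasible set with $\partial O\subset F$. Then $D>d-1$ and $F$ has a polyhedral generator.
\end{lemma}

\begin{proof}
The set $\partial O$ has dimension $d-1$, so $D>d-1$. As $F\subset\overline O$, it follows that $F$ meets $O$. The set $S_iO$ is disjoint from $S_j\overline O\supset S_jF$ for $j\neq i$, and $\partial S_iO\subset S_iF$. Hence $F\cap S_i\overline O=S_iF$, and every nearest point in $F$ of a point of $S_iO$ lies in this set. Points with a unique nearest point are dense, so the projection condition holds.

Clearly $\Gamma$ is polyhedral. Put $P:=\bigcup_i\partial S_iO\subset F$. Since $F\subset\bigcup_iS_i\overline O$, every segment from a point of $\Gamma$ to a point of $F$ meets $P$. Thus $\dist(\cdot,F)=\dist(\cdot,P)$ on $\Gamma$.
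\end{proof}

\subsection{Parallel sets of polyhedral sets}\label{subsec:poly}

From here until Section \ref{sec:osc}, self-similarity plays no role. We fix a polyhedral set $\Gamma\subset\R^d$ and a non-empty compact polyhedral set $P\subset\R^d$, and we put
\[v(t):=\vol(\Gamma\cap P_t),\qquad t>0.\]
For large $t$ this function is constant.

\begin{lemma}\label{lem:small}
The function $v$ is a polynomial on some interval $(0,t_0)$.
\end{lemma}

\begin{proof}
Choose affine functions $\ell_1,\dots,\ell_n$ with unit gradients whose signs determine membership in $P$ and in $\Gamma$. Choose also a cube $K\supset\Gamma$. For $\varepsilon\in\{-1,0,1\}^n$ let $I:=\{j:\varepsilon_j=0\}$ and
\[R_\varepsilon(t):=\{x\in K:\ |\ell_j(x)|<2t\text{ for }j\in I,\ \ \varepsilon_j\ell_j(x)\geq2t\text{ for }j\notin I\}.\]
These sets partition $K$. We have $x\in P_t$ if and only if $x+tu\in P$ for some $|u|\leq1$, and $\ell_j(x+tu)$ has the sign of $\ell_j(x)/t+\nabla\ell_j\cdot u$. So on $R_\varepsilon(t)$, membership in $\Gamma\cap P_t$ depends only on $(\ell_j(x)/t)_{j\in I}$.

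Let $L:=\{x:\ell_j(x)=0\text{ for }j\in I\}$. If $L$ is empty, so is $R_\varepsilon(t)$ for small $t$. Otherwise, writing $x=z+t\eta$ with $z\in L$ and $\eta\perp L$ gives
\[\vol(\Gamma\cap P_t\cap R_\varepsilon(t))=t^{d-\dim L}\int_\Omega\sigma(t\eta,t)\,\rd\eta .\]
Here $\Omega$ is a bounded set independent of $t$, and $\sigma(y,t)$ is the volume in $L$ of the convex polytope
\[\{z\in L:\ z+y\in K,\ \ \varepsilon_j\ell_j(z+y)\geq2t\text{ for }j\notin I\}.\]
The facet normals of this polytope are fixed, and the constant terms are affine in $(y,t)$. Hence $\sigma$ is a polynomial of degree at most $\dim L$ on each cell of a finite polyhedral subdivision of the $(y,t)$-space. Near the origin the subdivision is conical. So there is an interval $(0,t_0)$ on which $t\mapsto\sigma(t\eta,t)$ is a polynomial of degree at most $\dim L$ for every $\eta\in\Omega$. Now integrate over $\eta$ and sum over $\varepsilon$.
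\end{proof}

Write $P$ as a finite union of relatively open convex polytopes, and let $\mathcal A$ be the set of their affine hulls of dimension less than $d$. A nearest point in $P$ of a point $x\notin P$ is the orthogonal projection of $x$ onto one of these hulls. Therefore
\begin{equation}\label{eq:flat}
\text{for each $x\notin P$ there is $A\in\mathcal A$ with }\dist(x,P)=\dist(x,A).
\end{equation}
Let $q_A$ be the quadratic polynomial which equals $\dist(\cdot,A)^2$ on $\R^d$. We consider the following hypersurfaces in $\C^d\times\C$, with coordinates $(x,t)$:
\begin{enumerate}
\item the quadric $q_A(x)=t^2$, for each $A\in\mathcal A$ of codimension at least two;
\item the two hyperplanes $\ell(x)=\pm t$, for each hyperplane $A=\{\ell=0\}\in\mathcal A$, where $|\nabla\ell|=1$;
\item finitely many real hyperplanes $\ell(x)=0$ whose union contains $\partial\Gamma$.
\end{enumerate}
We list them without repetition as $Q_1,\dots,Q_M$, and call those of the first two kinds \emph{moving}. We put $Y:=\bigcup_jQ_j$. The fibres over $t\in\C$ are denoted by $Q_j(t)$ and $Y(t)$. By \eqref{eq:flat},
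\begin{equation}\label{eq:boundary}
\partial(\Gamma\cap P_t)\subset Y(t)\qquad\text{for all }t>0.
\end{equation}

\subsection{Two types of multivalued functions}\label{subsec:types}

Let $f$ be a complex-valued analytic function on an open interval $J\subset(0,\infty)$. We call $f$ \emph{continuable} if there is a finite set $Z\subset\C\setminus J$ such that $f$ extends analytically along every path in $\C\setminus Z$ starting in $J$. A \emph{branch of $f$ at the origin} is any such continuation to an interval $(0,\epsilon)$, where $Z$ does not meet $\{0<|t|<\epsilon\}$. We denote by $T$ the operation of continuing a branch once counterclockwise around $0$.

\begin{definition}
A continuable function $f$ has
\begin{enumerate}
\item \emph{type} (M) if there is a non-zero polynomial $\Pi$, all of whose roots are roots of unity of degree less than $9^d$ over $\Q$, such that $\Pi(T)g=0$ for every branch $g$ of $f$ at the origin;
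\item \emph{type} (L) if every branch of $f$ at the origin is $O(\log(1/t))$ as $t\to0^+$.
\end{enumerate}
A function $u$ on an interval is \emph{essentially} of one of these types if there are countably many functions $f_n$ of that type such that, for almost every $t$, we have $u(t)=f_n(t)$ for some $n$.
\end{definition}

\begin{lemma}\label{lem:types}
For either type, the functions essentially of that type include the polynomials, and are stable under finite linear combinations and under substitutions $t\mapsto ct$ with $c>0$. If such a function agrees almost everywhere on an interval with an analytic function $g$, then $g$ has that type on a subinterval.
\end{lemma}

\begin{proof}
To add two continuable functions, intersect their intervals, take the union of their sets $Z$, and for type (M) multiply their polynomials $\Pi$. The first assertion follows. For the second, some $f_n$ agrees with $g$ on an uncountable set, and hence on an interval.
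\end{proof}

\section{The parallel volume as a period}\label{sec:period}

In this section $d$ is arbitrary. We bound the monodromy of the arrangement $Y(t)$ in Subsection \ref{subsec:monodromy}, and transfer the bound to $v$ in Subsection \ref{subsec:periods}.

\subsection{Monodromy of the arrangement}\label{subsec:monodromy}

By Thom's first isotopy lemma (see \cite{Ver}), there is a finite set $Z\ni0$ such that the projection $\C^d\times\C\to\C$ admits, over $\C\setminus Z$, local topological trivialisations preserving every $Q_j$. So the homology groups of all unions of intersections of the $Q_j(t)$ form local systems on $\C\setminus Z$. We write $T$ also for their monodromy along a small circle around $0$. We use two classical results.

\begin{thm}[Local monodromy theorem, {\cite[Expos\'e I]{SGA7}}, see also \cite{Ill}]\label{thm:monodromy}
Let $X\to\C$ be a morphism from a complex algebraic variety, not necessarily smooth or proper. Then all eigenvalues of the monodromy around $0$ on the rational cohomology of the fibres over small $t\neq0$ are roots of unity.
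\end{thm}

\begin{thm}[{\cite[Theorem 2]{Mil}}]\label{thm:milnor}
If a subset of $\R^n$ is defined by any number of polynomial equations of degree at most $k$, then the sum of its Betti numbers is at most $k(2k-1)^{n-1}$.
\end{thm}

\begin{prop}\label{prop:eigen}
Every eigenvalue of $T$ on $H_*(Y(t);\Q)$ is a root of unity of degree less than $9^d$.
\end{prop}

\begin{proof}
Put $Q_I:=\bigcap_{j\in I}Q_j$. The Mayer--Vietoris sequences of the fibres are exact sequences of local systems. Moreover, the intersection of $Q_{I_n}$ with $Q_{I_1}\cup\dots\cup Q_{I_{n-1}}$ is a union of $n-1$ sets of the form $Q_I$. By induction on $n$, every eigenvalue for a union of $n$ such sets is an eigenvalue of $T$ on some $H_*(Q_I(t);\Q)$. In particular this holds for $Y$.

Such an eigenvalue is a root of unity by Theorem \ref{thm:monodromy}. The set $Q_I(t)\subset\R^{2d}$ is defined by real equations of degree at most two. By Theorem \ref{thm:milnor}, its rational homology has dimension at most $2\cdot3^{2d-1}<9^d$, and this bounds the degree of the eigenvalue.
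\end{proof}

\subsection{Periods of the volume form}\label{subsec:periods}

\begin{thm}\label{thm:M}
The function $v$ is essentially of type \textup{(M)}.
\end{thm}

\begin{proof}
By Hironaka's theorem \cite{Hir}, there are a smooth variety $\overline X$ and a projective birational morphism $\pi:\overline X\to\mathbb P^d\times\C$ which is an isomorphism over $\C^{d+1}\setminus Y$, such that the preimage of the complement of $\C^{d+1}\setminus Y$ is a divisor $E$ with simple normal crossings. Put $X:=\pi^{-1}(\C^{d+1})$ and $\widetilde Y:=\pi^{-1}(Y)$.

After enlarging $Z$, the function $t$ is a submersion over $\C\setminus Z$ on $\overline X$ and on all intersections of components of $E$. By Ehresmann's theorem there are smooth local trivialisations preserving these components. Hence the pair $(X,\widetilde Y)$ is smoothly locally trivial over $\C\setminus Z$. On each fibre, $\pi$ is a proper map of triangulable pairs and a homeomorphism off $Y(t)$. We therefore have isomorphisms of local systems
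\begin{equation}\label{eq:iso}
H_d(X(t),\widetilde Y(t);\Z)\cong H_d(\C^d,Y(t);\Z)\cong\widetilde H_{d-1}(Y(t);\Z).
\end{equation}

Let $\omega:=\pi^*(\rd x_1\wedge\dots\wedge\rd x_d)$. On $X(t)$ this is a holomorphic form of top degree, so it is closed and vanishes on chains in $\widetilde Y(t)$. For a local section $\gamma$ of \eqref{eq:iso}, we may thus define
\[I_\gamma(t):=\int_{\gamma(t)}\omega .\]
Over a small disc, represent $\gamma$ by a fixed smooth chain in a smooth trivialisation. Then $I_\gamma$ is continuous. For a triangle $\Delta$ in the disc, apply Stokes' theorem to the chain $\Delta\times\gamma$ and the form $\rd t\wedge\omega$. This form is closed and vanishes on $\Delta\times\partial\gamma\subset\widetilde Y$, so $\int_{\partial\Delta}I_\gamma(t)\,\rd t=0$. By Morera's theorem, $I_\gamma$ is holomorphic.

Parallel transport of $\gamma$ continues $I_\gamma$ along every path in $\C\setminus Z$, and near the origin we have $TI_\gamma=I_{T\gamma}$. Let $\Pi$ be the characteristic polynomial of $T$ on the rationalisation of \eqref{eq:iso}. Then $\Pi(T)$ annihilates every branch of $I_\gamma$ at the origin. By Proposition \ref{prop:eigen}, the countably many functions $I_\gamma$ on the components of $(0,\infty)\setminus Z$ have type (M).

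Finally, let $t\in(0,\infty)\setminus Z$. By \eqref{eq:boundary}, the set $U:=(\Gamma\cap P_t)\setminus Y(t)$ is a bounded open semialgebraic subset of $\R^d$ with boundary in $Y(t)$, and its volume is $v(t)$. The closure of $\pi^{-1}(U)$ in $X(t)$ is compact and semialgebraic. Triangulate it by $C^1$ simplices, compatibly with $\widetilde Y(t)$, which is possible by \cite{OS}. Give the $d$-simplices the orientation of $\R^d$. Their sum is a relative cycle $\gamma(t)$ with $I_\gamma(t)=v(t)$.
\end{proof}

\begin{remark}
Eigenvalues other than $1$ occur already for $d=3$. Take the plane $x_3=0$, the point $(0,0,h)$ with $h>0$, and a line through its mirror image $z=(0,0,-h)$ with a non-vertical unit direction $e$. On the intersection of the plane $x_3=t$ with the sphere and the cylinder of radius $t$ around the point and the line, we have $(e\cdot(x-z))^2=4ht$. So $-1$ is an eigenvalue of $T$ on the homology of this intersection. This is why Theorem \ref{thmA} needs a second argument.
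\end{remark}

\section{Finer structure in three dimensions, or nothing escapes to infinity}\label{sec:three}

We now take $d=3$. The derivative of $v$ is the area of a surface glued from pieces of planes, cylinders and spheres, and Stokes' theorem turns it into a sum of line integrals. We show that the paths of integration stay bounded under analytic continuation to $t=0$. Subsections \ref{subsec:vertices} and \ref{subsec:curves} control their endpoints and the curves carrying them. The integrals are set up in Subsection \ref{subsec:area} and estimated in Subsection \ref{subsec:growth}.

Throughout, $x\cdot y$ denotes the bilinear product on $\C^3$. An \emph{elementary surface} is a family of surfaces in $\C^3$, depending on $t$, of one of two kinds. The first is a plane $n\cdot x=a+bt$, with $n\in\R^3\setminus\{0\}$ and $a,b\in\R$. The second is a quadric $q_A(x)=t^2$, where $A$ is a real point or a real line. The \emph{leading form} of such a quadric is
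\[q(x)=x\cdot x-(e\cdot x)^2,\]
where $e=0$ for a sphere, and $e$ is a unit vector along the axis for a cylinder. Each $Q_j$ is elementary.

\subsection{Vertices}\label{subsec:vertices}

\begin{lemma}\label{lem:vertices}
The isolated points of the intersection in $\C^3$ of three elementary surfaces remain bounded as $t\to0^+$.
\end{lemma}

\begin{proof}
If two quadrics have the same leading form, we replace one of the two equations by their difference, which is real, independent of $t$, and of degree at most one. We arrive at $k$ linear equations and $3-k$ quadrics with pairwise distinct leading forms. The linear equations have fixed real linear parts, and their constant terms are real and affine in $t$.

If the linear parts are dependent, the intersection is empty or is defined by at most two equations, and it has no isolated points. Otherwise, the linear equations define a space $x_0(t)+W_\C$. Here $x_0(t)$ is real and affine in $t$, and $W_\C$ is the complexification of a fixed subspace $W\subset\R^3$ of dimension $3-k$. The case $k=3$ is now clear.

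Suppose that the leading forms $q_i$ have no common non-zero root in $W_\C$. Then $\max_i|q_i(y)|\geq c|y|^2$ on $W_\C$ for some $c>0$. The remaining terms of the equations are $O(1+|y|)$ uniformly for $0<t\leq1$, so the solutions are bounded. It remains to examine the situations where a common root $w\neq0$ exists.

\emph{Case $k=2$.} The single leading form vanishes on the real line $W$. So the quadric is a cylinder with axis parallel to $W$. Its equation is constant on $x_0(t)+W_\C$, and there are no isolated points.

\emph{Case $k=1$.} The forms $q_1|_W$ and $q_2|_W$ are real and positive semidefinite, and each has largest eigenvalue $1$. If $w$ is not a multiple of a real vector, they share the roots $w$ and $\overline w$. If it is, they have the same kernel. In both cases they are proportional, and hence equal to one form $q$. If $q$ were degenerate, both quadrics would be cylinders with axis parallel to its kernel, contradicting $q_1\neq q_2$. So $q$ is positive definite.

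If one quadric is a sphere, the other is a cylinder with axis orthogonal to $W$. In a coordinate $y\in W_\C$ given by orthogonal projection, the equations read $q(y-c_i)=\rho_i(t)$, with fixed real $c_i$ and polynomials $\rho_i$. If both quadrics are cylinders, they read $q(y-c_i(t))=t^2$, where the real and bounded $c_i(t)$ correspond to the points where the axes meet the plane. In either situation there are no isolated points when $c_1=c_2$. When $c_1\neq c_2$, let $u\in W$ satisfy $q(u)=1$ and be $q$-orthogonal to $c_2-c_1$. Then the solutions are
\[y=c_1+\lambda(c_2-c_1)+\tau u,\qquad
\lambda=\frac12+\frac{\rho_1-\rho_2}{2q(c_2-c_1)},\qquad \tau^2=\rho_1-\lambda^2q(c_2-c_1).\]
The number $\lambda$ is bounded, because either $c_2-c_1$ is fixed or $\rho_1=\rho_2=t^2$. So $y$ is bounded.

\emph{Case $k=0$.} We show that $w$ cannot exist. At most one quadric is a sphere, and the axes of the cylinders are pairwise non-parallel. We have $(e_i\cdot w)^2=w\cdot w$ for $i=1,2,3$. If $w\cdot w=0$, then $w$ is orthogonal to two independent real vectors. It is then a multiple of a real vector, which contradicts $w\cdot w=0$.

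So $w\cdot w\neq0$, and all three quadrics are cylinders. Rescaling $w$ and changing the signs of the $e_i$, we may assume $w\cdot w=1$ and $e_i\cdot w=1$. Write $w=u+iu'$ with $u,u'$ real. Then
\[u\cdot u'=0,\qquad |u|^2=1+|u'|^2,\qquad e_i\cdot u=1,\qquad e_i\cdot u'=0.\]
If $u'=0$, all $e_i$ equal $u$. If $u'\neq0$, the three distinct unit vectors $e_i$ lie on one line. Both are impossible.
\end{proof}

\subsection{Double curves}\label{subsec:curves}

\begin{lemma}\label{lem:curves}
Let $Q\neq Q'$ be elementary surfaces. Then either $Q(t)\cap Q'(t)$ is empty for all but finitely many $t$, or it is in bijection with
\begin{equation}\label{eq:normal}
\{(s,y_1,y_2)\in\C^3:\ y_1^2=f_1(s,t),\ \ y_2^2=f_2(s,t)\}.
\end{equation}
Here $s,y_1,y_2$ are real affine functions of $(x,t)$, and $x$ is a real polynomial in $(s,y_1,y_2,t)$. Each $f_i$ is a real polynomial which either does not depend on $s$, or has a non-zero constant leading coefficient in $s$.
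\end{lemma}

\begin{proof}
Two parallel planes give the first alternative. Two non-parallel planes meet in a line, and we take $f_1=f_2=0$.

On a plane, the leading form of a quadric equals $s^2+y_1^2$ or $y_1^2$ in suitable real coordinates. In the second case the quadric is a cylinder with axis in the $s$-direction, so its equation does not involve $s$. Completing squares gives $f_1=\rho(t)-s^2$ or $f_1=\rho(t)$ for a polynomial $\rho$, and $f_2=0$. This also covers two quadrics with the same leading form, since their difference defines a plane.

A cylinder and a sphere can be written in orthonormal coordinates $(a,b,c)$ as $a^2+b^2=t^2$ and $(a-h)^2+b^2+c^2=t^2$. If $h=0$, their intersection is the section of the cylinder by the plane $c=0$. If $h\neq0$, we take $s=c$ and $y_1=b$. Then
\[a=\frac{s^2+h^2}{2h},\qquad f_1=t^2-\frac{(s^2+h^2)^2}{4h^2},\qquad f_2=0.\]

For two cylinders with non-parallel axes, let $s$ be the coordinate along the common perpendicular, so that the axes lie in the planes $s=0$ and $s=h$. Let $y_i$ be the signed distance to the plane through the $i$-th axis and that perpendicular. Then $(s,y_1,y_2)$ are affine coordinates on $\C^3$, with $f_1=t^2-s^2$ and $f_2=t^2-(s-h)^2$.
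\end{proof}

A \emph{branch point} of \eqref{eq:normal} is a point at which one of those $f_i$ that depend on $s$ vanishes. Away from its branch points the curve is smooth, and $s$ is a local coordinate. Points of the curve are bounded when $s$ and $t$ are bounded. Since the leading coefficients are constant, the branch points remain bounded as $t\to0$.

\subsection{The area as a sum of edge integrals}\label{subsec:area}

For each moving surface $Q_j$ we fix real orthonormal coordinates $(a,b,c)$ and a primitive $\theta_j$ of the area form of the real surface $Q_j(t)\cap\R^3$. On a plane, we let $c$ be the normal coordinate and put $\theta_j:=a\,\rd b$. On a cylinder $a^2+b^2=t^2$ or a sphere $a^2+b^2+c^2=t^2$, the area form is $t\,\rd c\wedge\rd\phi$, where $\phi$ is the polar angle of $(a,b)$. There we put
\begin{equation}\label{eq:theta}
\theta_j:=tc\,\rd\phi=\frac{tc}{2i}\Big(\frac{\rd g_+}{g_+}-\frac{\rd g_-}{g_-}\Big),\qquad g_\pm:=a\pm ib .
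\end{equation}

For a sphere, we choose the $c$-axis so that the two \emph{poles} $(0,0,\pm t)$ lie on no other $Q_k(t)$, for all but finitely many $t$. This is possible. Indeed, the other surfaces meet the real sphere of radius $1$ in a null set, so we can arrange it for $t=1$. Inserting a pole into the equation of $Q_k$ then gives a non-zero polynomial in $t$.

By a \emph{double curve} on a moving surface $Q_j$ we mean an intersection $C=Q_j\cap Q_k$, $k\neq j$, which satisfies the second alternative of Lemma \ref{lem:curves}. We fix a normal form \eqref{eq:normal} for each. Let $V(t)\subset\C^3$ be the finite set consisting of
\begin{enumerate}
\item the isolated points of all intersections of three of the $Q_j(t)$;
\item the branch points of all double curves;
\item the isolated zeros of $g_+$ and of $g_-$ on the double curves on each quadric.
\end{enumerate}

\begin{lemma}\label{lem:V}
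The sets $V(t)$ remain bounded as $t\to0^+$.
\end{lemma}

\begin{proof}
The first two kinds of points were treated above. On a cylinder we have $g_+g_-=t^2\neq0$. On a sphere we have $g_+g_-=t^2-c^2$. So let $x$ be an isolated zero of $g_+$ or $g_-$ on a double curve $C(t)$ on a sphere, and assume that $x$ is not a branch point. Then $x$ lies on one of the planes $c=\pm t$, and these planes are elementary. If $x$ is isolated in the intersection of $C(t)$ with that plane, then Lemma \ref{lem:vertices} applies. Otherwise, $C(t)$ coincides near $x$ with one of the two lines $g_+=0$ and $g_-=0$ in that plane. An isolated zero of $g_+$ or $g_-$ on such a line is a pole, and the poles are bounded.
\end{proof}

For a double curve $C$ with coordinate $s$, we put
\[B(t):=s(V(t))\subset\C,\qquad \widetilde B(t):=\{x\in C(t):s(x)\in B(t)\}.\]
These are the fibres of constructible sets that have finite fibres over the $t$-line. The same holds, on a quadric, for the zero sets of $g_+$ and $g_-$ in $\widetilde B(t)$. We may therefore fix a finite set $Z\ni0$ over whose complement all these sets are finite unramified holomorphic coverings.

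We enlarge $Z$ so that the following also hold for $t\notin Z$. The intersections in the first alternative of Lemma \ref{lem:curves} are empty. The poles of each sphere lie on no other $Q_k(t)$. The non-zero polynomials $f_i$ that do not depend on $s$ do not vanish at $t$. Then, over
\[\{(s,t):\ t\notin Z,\ s\notin B(t)\},\]
each double curve is a finite unramified covering.

\begin{definition}
Let $C$ be a double curve on $Q_j$ and let $t\in\C\setminus Z$. An \emph{edge} over $t$ is a continuous semialgebraic path $\gamma:[0,1]\to C(t)$ such that $s(\gamma(\tau))\in B(t)$ exactly for $\tau\in\{0,1\}$. If $Q_j$ is a quadric, we also require that $g_+g_-$ has no zero on $\gamma$. The associated \emph{edge integral} is $\int_\gamma\theta_j$.
\end{definition}

\begin{prop}\label{prop:area}
For almost every $t>0$, the number $v'(t)$ is an integer combination of $2\pi t^2$ and finitely many edge integrals over $t$.
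\end{prop}

\begin{proof}
By the coarea formula, $v'(t)$ is for almost every $t$ the area of
\[\Sigma:=\{x\in\Gamma:\dist(x,P)=t\}.\]
Fix such a $t\notin Z$. By \eqref{eq:flat}, $\Sigma$ lies in the union of the moving surfaces. Call a connected component of $(Q_j(t)\cap\R^3)\setminus\bigcup_{k\neq j}Q_k(t)$, for moving $Q_j$, a \emph{face}.

Let $x$ be a point of a face. Then $x\notin\partial\Gamma$, and exactly one $A\in\mathcal A$ has distance $t$ from $x$. If $\dist(x,P)=t$, then \eqref{eq:flat} and continuity give $\dist(\cdot,P)=\dist(\cdot,A)$ near $x$. So $\Sigma$ meets each face in a set that is both open and closed in the face. Up to a set of zero area, $\Sigma$ is therefore a finite disjoint union of bounded faces.

Let $\Phi\subset Q_j(t)$ be a bounded face. If $Q_j$ is a sphere, the poles do not lie on $\partial\Phi$. Removing small discs around those in $\Phi$ and applying Stokes' theorem, we obtain
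\[\operatorname{area}(\Phi)=\int_{\partial\Phi}\theta_j+2\pi t^2\cdot\#\{\text{poles in }\Phi\}.\]
The last term is absent for planes and cylinders.

It remains to decompose $\partial\Phi$. At a point outside $V(t)$, all double curves on $Q_j$ through that point are smooth. They also coincide near it, since otherwise the point would be isolated in a triple intersection. So the real points of these curves outside $V(t)$ form a one-dimensional manifold with finitely many components, each contained in one double curve.

The chain $\partial\Phi$ is an integer combination of bounded components. On such a component, $s$ is a real local coordinate and hence strictly monotone, and both ends lie in $V(t)$. Cutting the component at the points over $B(t)$ decomposes it into finitely many edges. On a quadric, $g_+g_-$ does not vanish on these edges, because its only real zeros are the poles.
\end{proof}

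\subsection{Growth at the origin}\label{subsec:growth}

\begin{prop}\label{prop:edge}
Let $J$ be a component of $(0,\infty)\setminus Z$. There are countably many functions of type \textup{(L)} on $J$ such that every edge integral over a point $t\in J$ is the value at $t$ of one of them.
\end{prop}

\begin{proof}
Fix a double curve $C$ on $Q_j$. As $t$ moves along a path in $\C\setminus Z$, the points of $B(t)$ move without collisions, so their motion extends to an isotopy of the $s$-plane. We move the projection of an edge by this isotopy, and lift the result continuously to $C(t)$.

On a quadric, the functions $g_\pm$ stay non-zero at the endpoints by the choice of $Z$. Over $\C\setminus B(t)$ they have no isolated zeros, so on each connected component of that part of the curve they vanish identically or nowhere. Hence they stay non-zero along the whole path. We have thus defined a parallel transport of homotopy classes of edges. There are countably many classes over each $t$, and the edge integral depends only on the class.

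The transported integral is holomorphic in $t$. To see this locally, keep the projected path fixed except for two end segments, each joining a fixed point $s_1$ to a holomorphically moving point $s_0(t)\in B(t)$. The roots of the $f_i$ do not collide. So the substitution $s=s_0(t)+u^2(s_1-s_0(t))$, $0\leq u\leq 1$, makes $y_1$, $y_2$ and the integrand holomorphic in $(u,t)$. We obtain countably many continuable functions on $J$, and each of their branches at the origin is again a transported edge integral.

We now estimate such a branch. By Lemma \ref{lem:V}, there is an open disc $\mathbb D$ containing $B(t)$ for all small $t>0$. Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} gives $t_1>0$, with $(0,t_1]\cap Z=\emptyset$, and a continuous semialgebraic family of homeomorphisms
\[h_t:\mathbb D\to\mathbb D,\qquad h_t(B(t_1))=B(t),\qquad h_{t_1}=\mathrm{id},\qquad 0<t\leq t_1.\]
Since $B(t_1)\subset\mathbb D$, the class of our edge over $t_1$ has a representative whose projection $\sigma$ is a polygonal path in $\mathbb D$. Its transport to $t\in(0,t_1]$ is represented by the continuous lift $\gamma_t$ of $h_t\circ\sigma$. The paths $\gamma_t$ form a semialgebraic family, and they stay in a fixed bounded subset of $\C^3$.

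In a semialgebraic family of continuous real functions on $[0,1]$, the number of intervals of monotonicity is uniformly bounded. So the total variation of each member is at most a constant times its supremum norm. If $Q_j$ is a plane, we apply this to the real and imaginary parts of $b\circ\gamma_t$, and get $\int_{\gamma_t}\theta_j=O(1)$.

If $Q_j$ is a quadric, let $g$ be $g_+$ or $g_-$. The minimum of $|g|$ on $\gamma_t$ is a positive semialgebraic function of $t$, so it is at least $t^m$ for some $m$ and all small $t$. The function $\log|g|$ has the same intervals of monotonicity along $\gamma_t$ as the semialgebraic function $|g|$. Its total variation is therefore $O(\log(1/t))$. The semialgebraic function $g/|g|$ has total variation $O(1)$. Hence
\[\int_{\gamma_t}\Big|\frac{\rd g}{g}\Big|=O(\log(1/t)).\]
Since $tc$ is bounded on $\gamma_t$, formula \eqref{eq:theta} gives $\int_{\gamma_t}\theta_j=O(\log(1/t))$.
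\end{proof}

\begin{thm}\label{thm:L}
If $d\in\{2,3\}$, then $v'$ is essentially of type \textup{(L)}.
\end{thm}

\begin{proof}
For $d=3$, combine Propositions \ref{prop:area} and \ref{prop:edge}, noting that there are only countably many integer combinations. For $d=2$, replace $\Gamma$ and $P$ by $\Gamma\times[0,1]$ and $P\times[0,1]$. This does not change $v$.
\end{proof}

\section{Oscillation in the lattice case}\label{sec:osc}

We return to a lattice self-similar set $F$ with a polyhedral generator. By Definition \ref{def:poly}, the function $v$ in \eqref{eq:p} equals $\vol(\Gamma\cap P_t)$, so the preceding sections apply to it.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $W(t):=t^\alpha p(t)=\sum_{k\in\Z}r^{-k\alpha}v(r^kt)$. By Lemma \ref{lem:small}, $v$ is a polynomial near $0$. Since the series converges, every monomial of this polynomial has degree greater than $\alpha$. Also, $v$ is constant for large $t$. On a given compact interval in $(0,\infty)$ we can therefore sum both tails as geometric series. For some $m$ and some polynomial $R$, this gives
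\[W(t)=R(t)+\sum_{|k|\leq m}r^{-k\alpha}v(r^kt)\]
on that interval. By Lemma \ref{lem:types} and Theorem \ref{thm:M}, the function $W$ is essentially of type (M) there. If $d\in\{2,3\}$, then $W'$ is essentially of type (L) there by Theorem \ref{thm:L}.

Suppose that $p$ agrees on an interval with a finite sum $\sum_jc_jt^{2\pi ij/\log r}$. Then on that interval
\[W(t)=\sum_jc_jt^{\alpha_j},\qquad\alpha_j:=\alpha+\frac{2\pi ij}{\log r}.\]
By Lemma \ref{lem:types}, this sum has type (M) on a subinterval. Let $\Pi$ be the corresponding polynomial. Analytic continuation multiplies each $t^{\alpha_j}$ by a non-zero constant, and
\[Tt^{\alpha_j}=\lambda_jt^{\alpha_j},\qquad\lambda_j:=\e^{2\pi i\alpha}\,\e^{-4\pi^2j/\log r}.\]
The functions $t^{\alpha_j}$ are linearly independent, so $c_j\Pi(\lambda_j)=0$ for all $j$. For $j\neq0$ we have $|\lambda_j|\neq1$, and hence $c_j=0$.

Since $p$ is positive, $c_0>0$. Thus $\lambda_0=\e^{-2\pi iD}$ is a root of unity of degree less than $9^d$. This means that $D$ is rational and that its reduced denominator $q$ satisfies $\varphi(q)<9^d$, which contradicts assumption (2).

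Under assumption (1), Lemma \ref{lem:types} shows that $W'(t)=c_0\alpha t^{\alpha-1}$ has type (L) on a subinterval. But every branch of this function at the origin has modulus $c_0\alpha t^{\alpha-1}$, and $0<\alpha<1$. This is not $O(\log(1/t))$, so we again have a contradiction.

Finally, $p$ is continuous. If only finitely many of its Fourier coefficients were non-zero, it would be a finite sum of the excluded form.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
If the system is non-lattice, then $F$ is Minkowski measurable by Gatzouras' theorem \cite{Gat}. If it is lattice and $F$ is Minkowski measurable, then $p$ is constant by Theorem \ref{thm:KPW}. Both assumptions of Theorem \ref{thmC} must then fail. The failure of (1) gives Theorem \ref{thmA}, and the failure of (2) gives the first assertion of Theorem \ref{thmB}. Only finitely many $q$ satisfy $\varphi(q)<9^d$, so only finitely many $D\in(0,d)$ remain.
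\end{proof}

\end{document}
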